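\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\title{A short proof of strong uniqueness for fractional stochastic differential equations with sign drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
S\"onmez and Mishura recently proved pathwise uniqueness for the equation with sign drift driven by fractional Brownian motion with any Hurst parameter. Their theorem covers Gaussian Volterra processes whose kernels satisfy a local nondeterminism condition and a positivity condition. We give a short elementary proof. We measure the gap between the lower and upper Picard iterates by expectations of nondecreasing test functions, and one bound on the derivative of the Gaussian density shows that each iteration at least halves this gap. The positivity condition is not needed. The argument also gives strong existence and applies to every drift of bounded variation.
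\end{abstract}

\section{Introduction}

This note concerns the equation
\[
X_t=x+\int_0^t\sign(X_s)\,ds+B^H_t,\qquad t\ge0,
\]
in which \(B^H\) is a fractional Brownian motion with Hurst parameter \(H\in(0,1)\). If the noise is removed and \(x=0\), both \(t\) and \(-t\) are solutions. The question is whether the noise leaves only one.

The answer is positive for \(H=1/2\) by Zvonkin \cite{Zv} and for \(H<1/2\) by Nualart and Ouknine \cite{NO}. For \(H>1/2\), the uniqueness theorems of \cite{NO} and of Catellier and Gubinelli \cite{CG} require a H\"older exponent larger than \(1-1/(2H)\), which excludes jumps. In this range, existence for drifts with jumps was obtained by Mishura and Nualart \cite{MN}, Boufoussi and Ouknine \cite{BO}, and Buthenhoff and S\"onmez \cite{BS}.

S\"onmez and Mishura \cite{SM} settled the uniqueness question for all \(H\), and for a class of Gaussian Volterra noises. They enclose all solutions between lower and upper Picard iterates. To close the gap, they prove small-ball estimates at arbitrarily many times, using a positivity condition on the kernel. From these they derive moment and tail bounds for occupation times, which they combine on geometric time grids in an induction with varying exponents.

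Two later preprints treat rougher drifts in part of the Hurst range. Butkovsky, Ling and Lucertini \cite{BLL} obtain weak uniqueness, and strong uniqueness in dimension one, for bounded measurable drifts and \(1/2<H<(1+\sqrt5)/4\). Lagelouze \cite{La} obtains weak uniqueness for certain distributional drifts and \(1/2<H<3/4\). Both use stochastic sewing, couplings and Girsanov's theorem. To our knowledge, the proof in \cite{SM} is so far the only one that covers all \(H\) and general kernels.

In this note we keep the iterates of \cite{SM} and replace all the estimates that follow them by one contraction inequality. Its proof uses the chain rule, one conditioning, and a pointwise bound on the derivative of the Gaussian density. No small-ball, higher-moment or tail estimate appears, and no result from the works above is used. The positivity condition can be dropped, and the sign function can be replaced by any function of bounded variation.

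The individual tools are familiar. Freezing the drift at an earlier time than the noise is a device from the study of densities \cite{FP}, applied to Volterra noise in \cite{OT,BS}; related processes with two time parameters appear in \cite{VZ}. Writing conditional expectations through the heat semigroup is routine in stochastic sewing \cite{Le}. The Gaussian bound is the usual one from the parametrix method, and the exponential weight is Bielecki's \cite{Bi}. Comparing ordered solutions through their laws is also a classical route to uniqueness in dimension one, see for example \cite{NO}. Our contribution is the choice of the quantity \eqref{eq:rho}, for which these tools give a closed inequality.

Section \ref{sec:main} states the results and describes the idea. Section \ref{sec:proof} contains the complete proof of uniqueness, and Section \ref{sec:ext} derives the two additional statements.

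\section{Strong uniqueness under local nondeterminism}\label{sec:main}

Fix \(T\in(0,\infty)\). Let \(W\) be a standard Brownian motion and \((\mathcal A_t)_{t\in[0,T]}\) its augmented natural filtration. The noise is a Gaussian Volterra process
\[
B^K_t=\int_0^tK(t,v)\,dW_v,\qquad t\in[0,T],
\]
with deterministic kernel \(K(t,\cdot)\in L^2(0,t)\) and continuous paths. Our only further assumption is local nondeterminism: for some \(H\in(0,1)\) and \(c>0\),
\begin{equation}\label{eq:lnd}
\int_r^tK(t,v)^2\,dv\ge c\,(t-r)^{2H},\qquad 0<r<t\le T.
\end{equation}
Fractional Brownian motions and Riemann--Liouville processes satisfy \eqref{eq:lnd}, see \cite{BS,SM}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:lnd} and let \(x\in\R\). There is an event of probability one on which the equation
\begin{equation}\label{eq:sde}
X_t=x+B^K_t+\int_0^t\sign(X_s)\,ds,\qquad t\in[0,T],
\end{equation}
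with \(\sign(0)=0\), has at most one continuous solution. In particular, any two continuous solutions \(X^1,X^2\), adapted or not, satisfy
\[
\mathbb P\bigl(X^1_t=X^2_t\text{ for all }t\in[0,T]\bigr)=1.
\]
\end{theorem}

This contains \cite[Theorem 1]{SM}, which assumes in addition that \(K(t,v)K(s,v)\ge0\) for almost every \(v\in(0,s)\) whenever \(0<s\le t\le T\). The proof also constructs the solution, so no separate existence theorem is needed.

\begin{corollary}\label{cor:exist}
Under \eqref{eq:lnd}, equation \eqref{eq:sde} has a unique strong solution for every \(x\in\R\).
\end{corollary}

A small change in the iteration gives the following extension.

\begin{theorem}\label{thm:bv}
Theorem \ref{thm:main} and Corollary \ref{cor:exist} remain true when \(\sign\) is replaced by any function \(b\colon\R\to\R\) of finite total variation.
\end{theorem}

\subsection{Idea of the proof}

Write \(G=x+B^K\). The drift part \(X-G\) of every solution lies between the Picard iterates \(L_n\) and \(U_n\) started from \(-t\) and \(t\). The expected gap between the next two iterates grows at the rate
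\[
\E\bigl[\sign(G_s+U_n(s))-\sign(G_s+L_n(s))\bigr].
\]
We regard this as a limiting case of the family
\[
\E\bigl[f(G_t+U_n(s))-f(G_t+L_n(s))\bigr],\qquad s\le t,
\]
where \(f\) is smooth and nondecreasing with \(|f|\le1\). The noise now has its own time \(t\), so we can differentiate in \(s\) by ordinary calculus.

The derivative has two terms. One comes from the difference between the speeds of \(U_n\) and \(L_n\), and is controlled by the family at level \(n-1\). The other comes from the difference between their positions, and is controlled by the family at level \(n\), with a smoothed test function. Both terms involve \(f'\). Averaging over the noise that arrives between \(s\) and \(t\) removes this derivative at the cost of a factor \((t-s)^{-H}\). Since \(H<1\), the factor is integrable, and we obtain a contraction.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put \(G_t:=x+B^K_t\). As in \cite{SM}, start from \(L_0(t):=-t\) and \(U_0(t):=t\), and define for \(n\ge0\)
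\[
\ell_n(r):=\sign\bigl(G_r+L_n(r)\bigr),\qquad u_n(r):=\sign\bigl(G_r+U_n(r)\bigr),
\]
\begin{equation}\label{eq:iter}
L_{n+1}(t):=\int_0^t\ell_n(r)\,dr,\qquad U_{n+1}(t):=\int_0^tu_n(r)\,dr.
\end{equation}
These processes are progressively measurable. Because \(\sign\) is nondecreasing, induction gives
\begin{equation}\label{eq:order}
L_n\le U_n,\qquad -1\le\ell_n\le u_n\le1.
\end{equation}
If \(X\) solves \eqref{eq:sde} for a given \(\omega\), then \(|X_t-G_t|\le t\), and the same induction gives
\begin{equation}\label{eq:trap}
L_n\le X-G\le U_n,\qquad n\ge0.
\end{equation}
It therefore suffices to show that \(U_n-L_n\to0\) uniformly, almost surely.

Let \(\mathcal M\) be the set of nondecreasing \(C^1\) functions \(f\colon\R\to[-1,1]\) with bounded derivative. For \(\tau>0\), let \(p_\tau\) be the centered Gaussian density with variance \(\tau\), and write \(P_\tau g:=p_\tau*g\). Then \(P_\tau P_\tau=P_{2\tau}\), and \(P_\tau\) maps \(\mathcal M\) into itself.

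\begin{lemma}\label{lem:gauss}
For \(f\in\mathcal M\), \(\tau>0\) and \(y\le z\),
\[
|P_\tau f'(z)|\le\frac2{\sqrt\tau},\qquad
|P_\tau f'(z)-P_\tau f'(y)|\le\frac2{\sqrt\tau}\bigl(P_{2\tau}f(z)-P_{2\tau}f(y)\bigr).
\]
\end{lemma}

\begin{proof}
We have \(P_\tau f'=p_\tau'*f\). Since \(ae^{-a^2/4}\le\sqrt2\) for \(a\ge0\),
\[
|p_\tau'(w)|=\frac{\sqrt2\,|w|}{\tau}\,e^{-w^2/(4\tau)}\,p_{2\tau}(w)\le\frac2{\sqrt\tau}\,p_{2\tau}(w).
\]
For the first claim, integrate this bound against \(|f(z-w)|\le1\). For the second, integrate it against \(f(z-w)-f(y-w)\ge0\).
\end{proof}

Since \(H<1\), we can fix \(\lambda>0\) so large that
\begin{equation}\label{eq:lambda}
\frac2{\sqrt c}\int_0^\infty e^{-\lambda v}v^{-H}\,dv\le\frac13.
\end{equation}
We measure the gap between \(L_n\) and \(U_n\) by
\begin{equation}\label{eq:rho}
\rho_n:=\sup_{f\in\mathcal M}\ \sup_{0\le s\le t\le T}
e^{-\lambda s}\,\E\bigl[f(G_t+U_n(s))-f(G_t+L_n(s))\bigr]\in[0,2].
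\end{equation}
The functions \(y\mapsto\tanh(ky)\) belong to \(\mathcal M\) and converge to \(\sign\) at every point as \(k\to\infty\). Taking \(t=s\) in \eqref{eq:rho}, we get by dominated convergence
\begin{equation}\label{eq:speed}
\E\bigl[u_n(s)-\ell_n(s)\bigr]\le e^{\lambda s}\rho_n,\qquad s\in[0,T].
\end{equation}

\begin{lemma}\label{lem:contract}
For every \(n\ge0\), we have \(\rho_{n+1}\le\rho_n/2\).
\end{lemma}

\begin{proof}
Write \(L,U,\ell,u\) for \(L_{n+1},U_{n+1},\ell_n,u_n\). Fix \(f\in\mathcal M\) and \(0\le s\le t\le T\). By \eqref{eq:iter}, the chain rule with \(t\) held fixed, and Fubini's theorem,
\begin{equation}\label{eq:chain}
\E\bigl[f(G_t+U(s))-f(G_t+L(s))\bigr]=\int_0^sD(r)\,dr,
\end{equation}
where
\[
D(r):=\E\bigl[f'(G_t+U(r))\,u(r)-f'(G_t+L(r))\,\ell(r)\bigr].
\]

Fix \(r\in(0,s)\), and set
\[
N:=x+\int_0^rK(t,v)\,dW_v,\qquad \tau:=\int_r^tK(t,v)^2\,dv.
\]
By \eqref{eq:lnd}, \(\tau\ge c(s-r)^{2H}\). The variable \(N\) is \(\mathcal A_r\)-measurable, while \(G_t-N\) is independent of \(\mathcal A_r\) and has density \(p_\tau\). Hence, for bounded continuous \(g\) and \(\mathcal A_r\)-measurable \(\eta\),
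\begin{equation}\label{eq:cond}
\E\bigl[g(G_t+\eta)\mid\mathcal A_r\bigr]=P_\tau g(N+\eta).
\end{equation}
Put \(Y:=N+L(r)\) and \(Z:=N+U(r)\), so that \(Y\le Z\). The variables \(\ell(r)\) and \(u(r)\) are \(\mathcal A_r\)-measurable. We apply \eqref{eq:cond} with \(g=f'\), and then Lemma \ref{lem:gauss} together with \eqref{eq:order}:
\begin{align*}
D(r)&=\E\bigl[P_\tau f'(Z)\,\bigl(u(r)-\ell(r)\bigr)\bigr]
+\E\bigl[\bigl(P_\tau f'(Z)-P_\tau f'(Y)\bigr)\,\ell(r)\bigr]\\
&\le\frac2{\sqrt\tau}\Bigl(\E\bigl[u(r)-\ell(r)\bigr]+\E\bigl[P_{2\tau}f(Z)-P_{2\tau}f(Y)\bigr]\Bigr).
\end{align*}
In the last line, the first expectation is at most \(e^{\lambda r}\rho_n\) by \eqref{eq:speed}. For the second, use \eqref{eq:cond} again, now with \(g=P_\tau f\). Since \(g\in\mathcal M\),
\[
\E\bigl[P_{2\tau}f(Z)-P_{2\tau}f(Y)\bigr]
=\E\bigl[g(G_t+U(r))-g(G_t+L(r))\bigr]\le e^{\lambda r}\rho_{n+1}.
\]
Thus
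\[
e^{-\lambda s}D(r)\le\frac2{\sqrt c}\,e^{-\lambda(s-r)}(s-r)^{-H}\,(\rho_n+\rho_{n+1}).
\]
Integrate over \(r\in(0,s)\) and take the supremum over \(f,s,t\). By \eqref{eq:chain} and \eqref{eq:lambda}, this gives \(\rho_{n+1}\le\frac13(\rho_n+\rho_{n+1})\). As \(\rho_{n+1}\) is finite, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:contract} gives \(\rho_n\le2^{1-n}\). By \eqref{eq:iter}, \eqref{eq:order} and \eqref{eq:speed},
\[
\E\Bigl[\,\sup_{t\le T}\bigl(U_{n+1}(t)-L_{n+1}(t)\bigr)\Bigr]
=\int_0^T\E\bigl[u_n(s)-\ell_n(s)\bigr]\,ds\le Te^{\lambda T}\,2^{1-n}.
\]
These bounds are summable, so \(U_n-L_n\to0\) uniformly on \([0,T]\) on an event of probability one. On this event, any two solutions coincide by \eqref{eq:trap}.
\end{proof}

\section{Proofs of Corollary \ref{cor:exist} and Theorem \ref{thm:bv}}\label{sec:ext}

\begin{proof}[Proof of Corollary \ref{cor:exist}]
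We have \(L_0\le L_1\le U_1\le U_0\), and by induction \(L_n\le L_{n+1}\le U_{n+1}\le U_n\). Hence, almost surely, both sequences converge uniformly to one continuous process \(A\). It is adapted to the completed filtration of \(B^K\), because the iterates are. From \(L_n\le A\le U_n\) we obtain
\[
L_{n+1}(t)\le\int_0^t\sign(G_r+A_r)\,dr\le U_{n+1}(t).
\]
Letting \(n\to\infty\) shows that \(G+A\) solves \eqref{eq:sde}. Uniqueness is Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bv}]
Write \(b=b_1-b_2\) with \(b_1,b_2\) bounded and nondecreasing. Dividing the equation by a constant \(M>0\) replaces \(X,x,K,b\) by \(X/M\), \(x/M\), \(K/M\), \(b(M\,\cdot)/M\), and preserves \eqref{eq:lnd} with a different \(c\). We may therefore assume \(\|b_1\|_\infty+\|b_2\|_\infty\le1\).

We use the usual coupled iteration for mixed monotone maps (cf.\ \cite{GL}). Keep \(L_0\), \(U_0\) and \eqref{eq:iter}, but set
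\begin{align*}
\ell_n(r)&:=b_1(G_r+L_n(r))-b_2(G_r+U_n(r)),\\
u_n(r)&:=b_1(G_r+U_n(r))-b_2(G_r+L_n(r)).
\end{align*}
Whenever \(L_n\le A\le U_n\), we have \(\ell_n\le b(G+A)\le u_n\). Moreover, shrinking the interval \([L_n(r),U_n(r)]\) shrinks \([\ell_n(r),u_n(r)]\). So \eqref{eq:order}, \eqref{eq:trap} and the nesting of the iterates follow by induction as before. Define \(\rho_n\) by \eqref{eq:rho}. The only other place where the form of the drift was used is \eqref{eq:speed}, which we now check.

The function \(\beta:=b_1+b_2\) is nondecreasing with values in \([-1,1]\), and
\[
u_n-\ell_n=\beta(G+U_n)-\beta(G+L_n),\qquad
\beta=\frac12\int_{-1}^1h_a\,da,\quad\text{where } h_a:=2\cdot\mathbf 1_{\{\beta>a\}}-1.
\]
Either \(h_a\) is constant, or \(\{\beta>a\}\) is a half-line with endpoint \(y_a\). In the second case \(h_a\) is the pointwise limit of the functions \(y\mapsto\tanh(k^2(y-y_a)\pm k)\) in \(\mathcal M\), with the plus sign if the half-line is closed and the minus sign if it is open. In both cases,
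\[
\E\bigl[h_a(G_s+U_n(s))-h_a(G_s+L_n(s))\bigr]\le e^{\lambda s}\rho_n.
\]
Averaging over \(a\in[-1,1]\) gives \eqref{eq:speed}. The proofs of Lemma \ref{lem:contract}, Theorem \ref{thm:main} and Corollary \ref{cor:exist} now apply with \(b\) in place of \(\sign\).
\end{proof}

\bigskip
\noindent\textbf{Declaration of AI use.}
This note, including its proofs, was produced by Claude (Anthropic).

\end{document}
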